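\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\aU}{\mathfrak{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\idd}{\ii\partial\dbar}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tU}{\widetilde{U}}
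\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\title[The generalized Takegoshi vanishing theorem]
{A Short Proof of the Generalized\\ Takegoshi Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sera's extension of Takegoshi's vanishing theorem to Nakano semi-positive torsion-free sheaves on weakly 1-complete K\"ahler spaces. The analysis consists of one Bochner inequality on a Zariski open set. It needs no desingularization, duality theorem or spectral sequence, and it shows that one of the two Hausdorff hypotheses is superfluous.
\end{abstract}

\maketitle

\section{Introduction}

K.~Takegoshi \cite{Tak85} derived the relative form of the Grauert--Riemenschneider theorem \cite{GR70} from a vanishing theorem on weakly 1-complete K\"ahler manifolds. M.~Sera \cite{Ser16} extended both results to singular spaces and to a class of torsion-free coefficient sheaves. His proof passes to a resolution of singularities and then descends again. The purpose of this note is to give a direct proof on the given space.

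\medskip
We begin with the terminology. Let $X$ be a reduced complex space of pure dimension $n$ with countable topology. Smooth functions and K\"ahler forms on $X$ are, by definition, locally induced by such objects on an ambient open set in $\CC^N$. The space is \emph{weakly 1-complete} if it has a smooth plurisubharmonic exhaustion function $\Phi$, and $\sigma(\Phi)$ denotes the largest rank that $\idd\Phi$ attains on $X_\reg$. Adding a constant, we always take exhaustion functions to be non-negative.

The Grauert--Riemenschneider canonical sheaf $\sK_X$ consists of the holomorphic $n$-forms on $X_\reg$ that are square-integrable near each point of $X$. Square-integrable holomorphic $n$-forms on a manifold extend across nowhere dense analytic sets. Hence $X_\reg$ may be replaced here by any dense Zariski open subset of it, and $\sK_X$ is the direct image of the canonical sheaf of any resolution.

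For a coherent sheaf $\sF$, the group $H^q(X,\sF)$ has its usual topology. This is the quotient topology coming from the Fr\'echet space $Z^q(\aU,\sF)$ of \v{C}ech cocycles, for any countable locally finite Stein covering $\aU$. We write $L(\sS)$ for the linear space of a coherent sheaf $\sS$, and $\pi^T\sS$ for $\pi^*\sS$ modulo torsion. Linear spaces and Nakano semi-positive sheaves are recalled in Section~\ref{sec:sheaves}.

\begin{defn}
A coherent sheaf $\sS$ on $X$ has \emph{property} (+) if, for some proper modification $\pi\colon\tX\to X$, the sheaf $\pi^T\sS$ is locally free and $\pi^T\sK_X\cong\sL\otimes\sK_{\tX}$ with $\sL$ invertible and semi-positive.\footnote{In \cite{Ser16}, $\pi$ is called a projective morphism and is used throughout as a modification. We do not need projectivity.}
\end{defn}

\begin{mainthm}\label{thm:main}
Let $X$ be a connected normal K\"ahler space of dimension $n$ with a smooth plurisubharmonic exhaustion function $\Phi$, and assume that $\sK_X$ is locally free. Let $\sS$ be a torsion-free, Nakano semi-positive coherent sheaf with property {\rm(+)} and with $L(\sS)$ normal. If $q>n-\sigma(\Phi)$, then $\{0\}$ is dense in $H^q(X,\sS\otimes\sK_X)$. In particular,
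\[H^q(X,\sS\otimes\sK_X)=0\]
as soon as this group is Hausdorff.
\end{mainthm}

This contains Theorem~1 of \cite{Ser16}, where $H^{q+1}(X,\sS\otimes\sK_X)$ is required to be Hausdorff as well.

The proof runs as follows. The sheaf $\sS\otimes\sK_X$ is the sheaf of locally square-integrable holomorphic $n$-forms with values in a Nakano semi-positive bundle on a Zariski open set $Y\subset X$ (Section~\ref{sec:sheaves}). An explicit formula gives a complete K\"ahler metric on $Y$ whose potentials are locally bounded on $X$. The Bochner inequality, applied locally, shows that $L^2$-forms for this metric compute the cohomology. Applied globally, it shows that the exact forms are dense in the closed ones (Section~\ref{sec:bundles}).

We take for granted only textbook material: the Bochner--Kodaira--Nakano identity, the density of test forms on complete manifolds, Cartan's Theorem~B, Riemann's extension theorem and the open mapping theorem. The proof in \cite{Ser16} also relies on Aronszajn's unique continuation theorem, the Andreotti--Vesentini solvability criterion, Serre--Laufer duality, resolution of singularities, Fujiki's lemma on K\"ahler modifications, Prill's separation theorem, and the Leray spectral sequence together with the vanishing of higher direct images. None of these enters our proof of Theorem~\ref{thm:main}.

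\medskip
Several ideas are borrowed. O.~Fujino \cite{Fuj12} replaces desingularization by a complete metric with bounded potentials on a Zariski open subset of a compact K\"ahler manifold, and our local potentials have the same form as his. Resolutions of $\sK_X$ by $L^2$-forms go back to W.~Pardon and M.~Stern \cite{PS91}; see also J.~Ruppenthal \cite{Rup14}. The closest work is that of J.~Shentu and C.~Zhao \cite{SZ21}. They resolve the sheaves called $\sK(E)$ below by $L^2$-forms and prove Koll\'ar-type theorems for their direct images under proper locally K\"ahler maps. No such map is given in Theorem~\ref{thm:main}. That the Hodge star of a harmonic $(n,q)$-form is holomorphic is familiar from Takegoshi's later paper \cite{Tak95}. Lemma~\ref{lem:normal} is due to Ruppenthal and Sera \cite{RS17}, and we include a direct proof.

What we add is the construction of the metric on the whole non-compact space at once (Lemma~\ref{lem:metric}), and the use of density in place of duality. Earlier constructions treat relatively compact domains (J.-P.~Demailly \cite{Dem82}) or Stein manifolds (X.~Liu \cite{Liu15}, who also patches bounded potentials). For the regular part of a weakly 1-complete K\"ahler space, the existence of a complete K\"ahler metric is left open by Y.~Watanabe \cite{Wat26}.

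\medskip
The relative theorem of \cite{Ser16} follows by the argument of Takegoshi and Sera. We include this deduction in Section~\ref{sec:relative} and claim no simplification of it.

\begin{mainthm}\label{thm:relative}
Let $f\colon X\to Z$ be a proper holomorphic surjection, where $X$ is connected, normal and bimeromorphic to a K\"ahler space, and $\sK_X$ is locally free. Let $\sS$ be a torsion-free coherent sheaf with $L(\sS)$ normal, which is Nakano semi-positive and has property {\rm(+)} on each relatively compact weakly 1-complete open set. Then
\[R^qf_*(\sS\otimes\sK_X)=0\qquad\text{for }q>\dim X-\dim Z.\]
\end{mainthm}

Section~\ref{sec:example} contains an example that explains our convention for Nakano semi-positive sheaves.

\section{Vanishing theorems for bundles on Zariski open sets}\label{sec:bundles}

\subsection{The a-priori estimate}

Let $(Y,\omega)$ be a complete K\"ahler manifold of dimension $n$, let $E$ be a Nakano semi-positive Hermitian holomorphic vector bundle on $Y$, and let $\psi$ be a smooth plurisubharmonic function. For $E$-valued forms put
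\[\|w\|_\psi^2=\int_Y|w|^2e^{-\psi}\,dV,\]
and let $\vartheta$ be the formal adjoint of $\dbar$ for this norm. Derivatives are taken in the sense of distributions. A \emph{test form} is a smooth form with compact support in $Y$.

Fix $1\leq q\leq n$, and let $\gamma\geq0$ be the sum of the $q$ smallest eigenvalues of $\idd\psi$ with respect to $\omega$. Let $D'+\dbar$ be the Chern connection of $E$ for the metric weighted by $e^{-\psi}$. On $(n,q)$-forms we have $D'=0$ and $D'^*=-{*}\dbar{*}$, where the $\CC$-linear Hodge operator $*$ takes $(n,q)$-forms to $(n-q,0)$-forms. The curvature operator $[\ii\Theta(E)+\idd\psi,\Lambda]$ is at least $\gamma$ in this bidegree. So the Bochner--Kodaira--Nakano identity \cite[\S\S\,VII.1, VII.7]{Dem12} gives
\begin{equation}\label{eq:BKN}
\|\dbar{*}w\|_\psi^2+\|\sqrt{\gamma}\,w\|_\psi^2\leq\|\dbar w\|_\psi^2+\|\vartheta w\|_\psi^2
\end{equation}
for test forms $w$ of type $(n,q)$. By completeness, test forms are dense for the graph norm among the forms $w$ with $w,\dbar w,\vartheta w\in L^2$ \cite[Thm.~VIII.3.2]{Dem12}. Hence \eqref{eq:BKN} holds for all such $w$.

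\begin{lem}\label{lem:hilbert}
Let $u$ be a $\dbar$-closed $E$-valued $(n,q)$-form with $\|u\|_\psi<\infty$.
\begin{itemize}
\item[(a)] If $Y$ is connected and $\idd\psi$ has rank $>n-q$ at some point, then there are test forms $v_k$ with $\|u-\dbar v_k\|_\psi\to0$.
\item[(b)] If $\idd\psi=\omega$, then $u=\dbar v$ for some $v$ with $\|v\|_\psi<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $w$ be the component of $u$ orthogonal to the closure of $\dbar(\text{test forms})$. Then $\dbar w=0$ and $\vartheta w=0$. By \eqref{eq:BKN}, the form $*w$ is holomorphic and vanishes on the open set $\{\gamma>0\}$. This set contains the given point, where fewer than $q$ eigenvalues are zero. The identity theorem yields $w=0$.

(b) Here $\gamma=q\geq1$. Let $w$ be a test form and $w_1$ its orthogonal projection to $\ker\dbar$. Then $\vartheta(w-w_1)=0$, so \eqref{eq:BKN} applies to $w_1$ and gives
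\[|(u,w)_\psi|=|(u,w_1)_\psi|\leq\|u\|_\psi\|\vartheta w\|_\psi.\]
By the Riesz representation theorem, there is a $v\in L^2$ with $(v,\vartheta w)_\psi=(u,w)_\psi$ for all test forms $w$. This means $\dbar v=u$.
\end{proof}

\subsection{Complete metrics with bounded potentials}

For the rest of Section~\ref{sec:bundles}, let $(X,\omega_0)$ be an irreducible reduced K\"ahler space of dimension $n$ with a smooth plurisubharmonic exhaustion function $\Phi$. Let $A\supset X_\sing$ be a nowhere dense analytic set. Then $Y:=X\setminus A$ is a connected manifold. Note that for a smooth function $\rho$ on $X$, the $\omega_0$-norms of $\dbar\rho$ and $\partial\dbar\rho$ are locally bounded on $X$.

\begin{lem}\label{lem:metric}
There is a complete K\"ahler metric $\omega\geq\omega_0$ on $Y$ such that every point of $X$ has a neighbourhood $U$ with $\omega=\idd\varphi$ on $U\cap Y$ for a bounded smooth function $\varphi$ on $U\cap Y$.
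\end{lem}

\begin{proof}
Choose a locally finite covering of $X$ by relatively compact open sets $V_j$ such that $A\cap V_j$ is the zero set of a function $g_j=\sum_k|f_{jk}|^2<e^{-e}$, with finitely many $f_{jk}\in\cO(V_j)$. Let $(\rho_j)$ be a subordinate smooth partition of unity. On $V_j\cap Y$ put $t_j:=\log(-\log g_j)>1$. Since $\log g_j$ is plurisubharmonic,
\[-\idd t_j\geq\ii\partial t_j\wedge\dbar t_j.\]
The function $(\rho,t)\mapsto\rho^2/t$ is convex for $t>0$. So the chain rule gives
\[\idd\frac{\rho_j^2}{t_j}\geq\frac{2\rho_j}{t_j}\,\idd\rho_j-\frac{\rho_j^2}{t_j^2}\,\idd t_j
\geq-C_j\,\omega_0+\rho_j^2\,\ii\partial\log t_j\wedge\dbar\log t_j\]
for some constant $C_j>0$. Choose $\varepsilon_j>0$ with $\sum_j\varepsilon_jC_j\leq1$, extend $\rho_j^2/t_j$ by zero to $Y$, and set
\[\omega:=2\omega_0+\idd\Big(\Phi^2+\sum_j\varepsilon_j\frac{\rho_j^2}{t_j}\Big).\]
The sum is locally finite and its terms are bounded, so $\omega$ has bounded local potentials. Moreover,
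\[\omega\geq\omega_0+2\ii\partial\Phi\wedge\dbar\Phi+\sum_j\varepsilon_j\rho_j^2\,\ii\partial\log t_j\wedge\dbar\log t_j.\]
Consider a path $[0,1)\to Y$ of finite $\omega$-length. The function $\Phi$ is bounded along it, so it stays in a compact subset of $X$. Its $\omega_0$-length is finite, so it converges to a point $x\in X$. Pick $j$ with $\rho_j(x)>0$. Then $\log t_j$ is bounded along a final segment of the path, which forces $x\notin A$. Hence $\omega$ is complete.
\end{proof}

\subsection{The vanishing theorem on irreducible spaces}

Fix such an $\omega$, and let $E$ be a Nakano semi-positive bundle on $Y$. For open $U\subset X$, let $\sA^q(U)$ be the space of measurable $E$-valued $(n,q)$-forms $u$ on $U\cap Y$ with
\[\int_{K\cap Y}\big(|u|^2_\omega+|\dbar u|^2_\omega\big)\,dV_\omega<\infty\qquad\text{for all compact }K\subset U.\]
These integrals make $\sA^q(U)$ a Fr\'echet space. As $\omega\geq\omega_0$, the sheaves $\sA^q$ are modules over the smooth functions on $X$, and so they are fine. Put
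\[\sK(E):=\ker(\dbar\colon\sA^0\to\sA^1),\qquad Z^q:=\{u\in\sA^q(X):\dbar u=0\}.\]
Thus $\sK(E)$ is the sheaf of $E$-valued holomorphic $n$-forms on $Y$ that are square-integrable near each point of $X$. This condition does not depend on $\omega$.

Let $\tau$ be a smooth plurisubharmonic exhaustion function of $U$, and let $u\in\sA^q(U)$. Any smooth function $\lambda$ on $[0,\infty)$ with $\lambda',\lambda''\geq1$ that grows fast enough satisfies
\begin{equation}\label{eq:weight}
\int_{U\cap Y}|u|_\omega^2\,e^{-\lambda\circ\tau}\,dV_\omega<\infty,\qquad
\idd(\lambda\circ\tau)\geq\idd\tau+\ii\partial\tau\wedge\dbar\tau.
\end{equation}

\begin{lem}\label{lem:resolution}
The complex $(\sA^\bullet,\dbar)$ is a fine resolution of $\sK(E)$. If $\sK(E)$ is coherent, then the resulting surjection $\kappa\colon Z^q\to H^q(X,\sK(E))$ is continuous for $q\geq1$.
\end{lem}

\begin{proof}
Let $U$ be a small Stein open set, with a smooth plurisubharmonic exhaustion function $\tau$ and a bounded potential $\varphi$ of $\omega$. Let $u\in\sA^q(U)$ be closed, $1\leq q\leq n$. Take $\lambda$ as in \eqref{eq:weight} and put $\psi:=\varphi+\lambda\circ\tau$. The K\"ahler metric
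\[\omega':=\idd\psi\geq\omega+\ii\partial\tau\wedge\dbar\tau\]
is complete on $U\cap Y$. As $u$ has type $(n,q)$, diagonalizing $\omega'$ with respect to $\omega$ shows that $|u|^2_{\omega'}dV_{\omega'}\leq|u|^2_\omega dV_\omega$. So Lemma~\ref{lem:hilbert}(b) applies on $(U\cap Y,\omega')$ and gives a solution of $\dbar v=u$. Over a compact subset of $U$, the weight $\psi$ is bounded and $\omega\leq\omega'\leq C\omega$. Hence $v\in\sA^{q-1}(U)$, which proves exactness.

Now let $\sF:=\sK(E)$ be coherent. The inclusions $\sF(U)\subset\sA^0(U)$ are continuous. Indeed, a null sequence in $\sF(U)$ can locally be written in terms of fixed generators with coefficients tending uniformly to zero. Let $\aU$ be a countable locally finite Stein covering of $X$ with a smooth partition of unity $(\chi_j)$. By Theorem~B, every class in $H^q(X,\sF)$ is the class $[c]$ of a cocycle $c\in Z^q(\aU,\sF)$. The usual \v{C}ech--Dolbeault formula
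\[Tc:=\sum_{j_0,\dots,j_q}\chi_{j_0}\,\dbar\chi_{j_1}\wedge\dots\wedge\dbar\chi_{j_q}\wedge c_{j_0\dots j_q}\]
defines a continuous map $T\colon Z^q(\aU,\sF)\to Z^q$ with $\kappa(Tc)=[c]$. Therefore
\[P\colon Z^q(\aU,\sF)\times\sA^{q-1}(X)\to Z^q,\qquad P(c,v):=Tc+\dbar v,\]
is a continuous linear surjection of Fr\'echet spaces, and so it is open. Since $\kappa\circ P\colon(c,v)\mapsto[c]$ is continuous, $\kappa$ is continuous.
\end{proof}

\begin{thm}\label{thm:bundle}
If $\sK(E)$ is coherent and $q>n-\sigma(\Phi)$, then $\{0\}$ is dense in $H^q(X,\sK(E))$.
\end{thm}

\begin{proof}
We have $q\geq1$, and we may assume $q\leq n$ because $\sA^q=0$ otherwise. Given $u\in Z^q$, choose $\lambda$ as in \eqref{eq:weight} for $U=X$ and $\tau=\Phi$, and put $\psi:=\lambda\circ\Phi$. The subset of $X_\reg$ where $\idd\Phi$ has rank $\sigma(\Phi)$ is open and non-empty, so it meets $Y$. There $\idd\psi$ has rank $>n-q$. Lemma~\ref{lem:hilbert}(a) gives test forms $v_k\in\sA^{q-1}(X)$ with $\|u-\dbar v_k\|_\psi\to0$. As $\psi$ is locally bounded on $X$, we get $u-\dbar v_k\to0$ in $Z^q$. Hence
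\[\kappa(u)=\kappa(u-\dbar v_k)\longrightarrow0,\]
which says that $\kappa(u)$ lies in the closure of $\{0\}$.
\end{proof}

\section{Vanishing theorems for torsion-free sheaves}\label{sec:sheaves}

Suppose that sections $s_1,\dots,s_N$ generate a coherent sheaf $\sS$ on an open set $U$. Then $L(\sS)|_U$ is the subspace of $U\times\CC^N$ cut out by the functions $\sum r_i(x)\xi_i$, where $(r_i)$ runs through the local relations $\sum r_is_i=0$. Where $\sS$ is locally free, $L(\sS)$ is the dual of the vector bundle of $\sS$, and a section $\sum a_is_i$ is the fibrewise linear function $\sum a_i\xi_i$. A \emph{Hermitian metric} on $L(\sS)$ is a family of Hermitian forms on the fibres that is locally induced by a smooth positive definite one on such a $U\times\CC^N$.

\begin{defn}\label{def:nakano}
The sheaf $\sS$ is \emph{Nakano semi-positive} if $L(\sS)$ has a Hermitian metric whose dual is Nakano semi-positive over a dense open subset of $X_\reg$ on which $\sS$ is locally free.
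\end{defn}

By continuity, the curvature condition then holds at all regular points where $\sS$ is locally free.

\begin{lem}[Ruppenthal--Sera]\label{lem:normal}
Let $X$ be normal, let $\sS$ be torsion-free with $L(\sS)$ normal, and let $\pi\colon\tX\to X$ be a proper modification with $\pi^T\sS$ locally free. Then the natural map $\sS\to\pi_*\pi^T\sS$ is bijective.
\end{lem}

\begin{proof}
Let $A$ be a nowhere dense analytic set outside which $\sS$ is locally free and $\pi$ is biholomorphic. The map is bijective outside $A$. So it is injective, $\sS$ being torsion-free.

Let $s$ be a section of $\pi^T\sS$ over $\pi^{-1}(U)$, where $U$ is a connected neighbourhood of a point $x_0$ on which $\sS$ has generators $s_1,\dots,s_N$. Over $U\setminus A$, the section $s$ is a fibrewise linear holomorphic function $\hat s$ on $L(\sS)$. Locally on $\tX$ we have $s=\sum a_i\pi^*s_i$ with holomorphic $a_i$. Since $\pi$ is proper, we get $|\hat s(x,\xi)|\leq C|\xi|$ after shrinking $U$.

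The space $L(\sS)|_U$ is normal, and it is connected because it contracts to the zero section. So it is irreducible, and its part over $A$ is nowhere dense. By Riemann's theorem, $\hat s$ extends holomorphically to $L(\sS)|_U$. Near $(x_0,0)$ it is thus the restriction of a holomorphic function $G$ on an open subset of $U\times\CC^N$. For $(x,\xi)\in L(\sS)$ with $x\notin A$ near $x_0$, differentiate $G(x,\zeta\xi)=\zeta\,\hat s(x,\xi)$ at $\zeta=0$ to obtain
\[\hat s(x,\xi)=\sum_ib_i(x)\,\xi_i,\qquad b_i(x):=\frac{\partial G}{\partial\xi_i}(x,0).\]
Hence, over a neighbourhood of $x_0$, the image of $\sum b_is_i$ agrees with $s$ outside $\pi^{-1}(A)$. By continuity, the two sections agree there everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $\pi\colon\tX\to X$ and $\sL$ from property (+), and put $\sE:=\pi^T\sS\otimes\sL$. Since $\sK_X$ is locally free, Lemma~\ref{lem:normal} and the projection formula give
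\begin{equation}\label{eq:push}
\sS\otimes\sK_X\cong\pi_*(\pi^T\sS\otimes\pi^*\sK_X)\cong\pi_*(\sE\otimes\sK_{\tX}).
\end{equation}
Choose a nowhere dense analytic set $A\supset X_\sing$ such that $\sS$ is locally free and $\pi$ is biholomorphic over $Y:=X\setminus A$.

Generators of $\sS$ on $U$ embed the dual bundle of $\pi^T\sS$ as a subbundle of $\pi^{-1}(U)\times\CC^N$. So the metric of $L(\sS)$ induces a smooth positive definite metric on $\pi^T\sS$ over all of $\tX$. Its product with the metric of $\sL$ is a metric on $\sE$. The restriction $E$ of $\sE$ to $\pi^{-1}(Y)\cong Y$ is then a Nakano semi-positive bundle.

In a local frame of $\sE$ on $\tX$, this metric is locally comparable to the Euclidean one. Therefore the sections of $\sE\otimes\sK_{\tX}$ are the $E$-valued holomorphic $n$-forms on $\pi^{-1}(Y)$ that are square-integrable near each point of $\tX$. As $\pi$ is proper, the right-hand side of \eqref{eq:push} equals $\sK(E)$. In particular $\sK(E)$ is coherent, and Theorem~\ref{thm:bundle} finishes the proof.\qed

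\begin{rem}
As in \cite{Ser16}, it suffices to have the K\"ahler metric and the semi-positivity on each relatively compact weakly 1-complete open set. The same is true of (+).

To see this, fix a regular point where $\idd\Phi$ has rank $\sigma(\Phi)$, and let $X_l$ be the component of $\{\Phi<l\}$ that contains it. The $X_l$ exhaust $X$, and Theorem~\ref{thm:main} applies to $X_l$ with the function $1/(l-\Phi)$. Take a covering $\aU=(U_j)$ as before with all $U_j$ relatively compact. The sets $U_j\cap X_l$ are Stein, so each $c\in Z^q(\aU,\sS\otimes\sK_X)$ restricts to a limit of coboundaries $\delta b_k$ on $X_l$. A basic neighbourhood of $c$ involves only a finite set $J$ of indices. Choose $l$ with $U_j\subset X_l$ for all $j\in J$, and replace by zero the components of $b_k$ that have an index outside $J$. This gives cochains on $X$ whose coboundaries eventually lie in the neighbourhood.
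\end{rem}

\subsection{Proof of Theorem~\ref{thm:relative}}\label{sec:relative}

Here, and only here, we use three further results.
\begin{itemize}
\item[(i)] Coherent cohomology of a holomorphically convex space is Hausdorff \cite[Lem.~II.1]{Pri71}.
\item[(ii)] Over a relatively compact open subset of the base, every proper modification is dominated by a projective modification with smooth source. This is the Chow lemma \cite[Cor.~2]{Hir75} combined with resolution of singularities.
\item[(iii)] Under a projective morphism to a K\"ahler space, preimages of relatively compact open sets are K\"ahler \cite[Lem.~4.4]{Fuj78}.
\end{itemize}
Apply (ii) and (iii) to the projection from the graph of a bimeromorphic map onto a K\"ahler space. This shows that, in a space bimeromorphic to a K\"ahler space, every relatively compact open set has a proper modification which is a K\"ahler manifold.

Call an open subset of a complex space \emph{small} if it is relatively compact and isomorphic to a closed subspace of a unit ball. Let $V\subset Z$ be a small neighbourhood of a given point. Then $U:=f^{-1}(V)$ is relatively compact and weakly 1-complete. Take $\pi\colon\tU\to U$ and $\sE$ as in Section~\ref{sec:proof}. By the preceding paragraph, $U$ is bimeromorphic to a K\"ahler manifold, and hence so is $\tU$. By the same paragraph, after shrinking $V$ there is a proper modification $\mu\colon M\to\tU$ with $M$ a K\"ahler manifold. Put $n:=\dim X$, $g:=\pi\circ\mu$ and $\sG:=\mu^*\sE\otimes\Omega^n_M$. The bundle $\mu^*\sE$ is Nakano semi-positive, and $g_*\sG\cong(\sS\otimes\sK_X)|_U$ by \eqref{eq:push}.

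Let $M'\subset M$ be open, and let $h$ be a proper holomorphic map from $M'$ to a unit ball with generic rank $m$ on every component. Then $M'$ is holomorphically convex, and the exhaustion function $-\log(1-|h|^2)$ has $\sigma=m$ on every component. By (i) and Theorem~\ref{thm:bundle} with $A=\emptyset$,
\[H^q(M',\sG)=0\qquad\text{for }q>n-m.\]
Taking $h=g$ over small subsets of $U$, we get $R^qg_*\sG=0$ for $q>0$. Now take $h=f\circ g$, which has generic rank $\dim Z$ because $X$ is irreducible. We obtain
\[H^q(f^{-1}(V),\sS\otimes\sK_X)\cong H^q(M,\sG)=0\qquad\text{for }q>n-\dim Z.\]
Since such sets $V$ form a neighbourhood basis of the given point, the theorem follows.\qed

\section{Bundles with semi-negative dual}\label{sec:example}

In \cite{Ser16}, the metric in Definition~\ref{def:nakano} is called Nakano semi-negative on $L(\sS)$, and for locally free $\sS$ the notion is identified with the usual Nakano semi-positivity. So ``semi-negative'' there means that the dual is semi-positive, as in our definition. One might instead ask that the curvature of $L(\sS)$ be semi-negative as a Hermitian form on $TX\otimes L(\sS)$. The following example shows that the vanishing theorem would then be false.

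Let $X\subset\CC^3\times\CP^2$ be the blow-up of the origin, with projection $p\colon X\to\CP^2$. It is a holomorphically convex K\"ahler manifold, and $\Phi=|z|^2$ has $\sigma(\Phi)=3$. Let $\sS:=p^*\big(T_{\CP^2}(-1)\big)$. This sheaf is locally free, so (+) holds and $L(\sS)$ is smooth. By the Euler sequence, $L(\sS)$ is a subbundle of the trivial bundle of rank three. The curvature of the induced metric is therefore semi-negative on $TX\otimes L(\sS)$. But $\sK_X\cong p^*\cO(-2)$, so that
\[\sS\otimes\sK_X\cong p^*\big(T_{\CP^2}(-3)\big)\cong p^*\Omega^1_{\CP^2}.\]
Since $p$ has a holomorphic section, $H^1(X,\sS\otimes\sK_X)$ contains $H^1(\CP^2,\Omega^1_{\CP^2})\cong\CC$.

\end{document}
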